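\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Smooth plane curves with many automorphisms]{Smooth plane curves with many automorphisms in positive characteristic}
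\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an algebraically closed field of characteristic $p>0$. For every $d\geq 4$, we compute the largest order of the automorphism group of a smooth plane curve of degree $d$ over $K$. We show that a curve with more than $6d^2$ automorphisms is the Klein quartic, the Wiman sextic, or a member of one of five explicit families in which $d$ or $d-1$ is a power of $p$. For non-Hermitian curves of degree $d\geq5$ we obtain the sharp bound $(d-1)^3(d-2)$. We also characterize the subgroups of $\PGL(3,K)$ that are automorphism groups of smooth plane curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cX$ be a smooth plane curve of degree $d\geq4$ over an algebraically closed field $K$. Its automorphism group $\Aut(\cX)$ is a finite subgroup of $\PGL(3,K)$. Over the complex numbers, Harui \cite{harui} proved that $|\Aut(\cX)|\leq 6d^2$ unless $\cX$ is the Klein quartic or the Wiman sextic; see also Pambianco \cite{pambianco}. The Fermat curve attains the bound. This answers one of three problems formulated in \cite{harui}: to classify the groups $\Aut(\cX)$, to bound their order sharply, and to find the curves for which the order is large. We treat these problems in characteristic $p>0$, with no restriction on $p$ or $d$.

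\begin{definition}
For $d\geq4$, we write $M(d,p)$ for the maximum of $|\Aut(\cX)|$ over all smooth plane curves $\cX$ of degree $d$ over $K$, where $K$ has characteristic $p$.
\end{definition}

The complex proof relies on complete reducibility and on Hurwitz-type inequalities, and both fail when $p$ divides $|\Aut(\cX)|$. For example, if $q$ is a power of $p$, the Hermitian curve of degree $d=q+1$ has about $d^8$ automorphisms. For the other smooth plane curves, the general bounds of Stichtenoth \cite{st} and Henn \cite{henn} give $O(d^6)$. A recent bound of Tafazolian \cite{taf} gives $O(d^4)$ when $p$ is odd and the $p$-rank is positive. The results specific to plane curves concern large characteristic (Badr and Bars \cite{bb}), quartics (see Dolgachev and Martin \cite{dm}), curves with many Galois points (Fukasawa \cite{fuk}), and possibly singular curves invariant under a maximal subgroup of $\PGL(3,q)$ (Borges, Korchm\'aros and Speziali \cite{bks}).

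Our main result, Theorem \ref{thm:max}, is that $M(d,p)$ equals the number $\mu(d,p)$ defined as follows. Write $d=d_pd'$, where $d_p$ is the $p$-part of $d$, and put
\[
\nu(d)=\begin{cases} d(d-1)&\text{if } d'\mid d_p-1,\\ (d-1)^2&\text{otherwise.}\end{cases}
\]
Then
\[
\mu(d,p)=\begin{cases}
q^3(q^3+1)(q^2-1)&\text{if $q=d-1$ is a power of $p$},\\
6d^2&\text{if $p\nmid d$ and $d-1$ is not a power of $p$},\\
d(d-1)^2&\text{if $d=d_p$},\\
3(d^2-3d+3)&\text{if $1<d_p<d$ and $p\neq3$},\\
\nu(d)&\text{if $1<d_p<d$ and $p=3$},
\end{cases}
\]
with the following exceptions:
\begin{gather*}
\mu(4,p)=168\ \ (p\neq3,7),\qquad \mu(6,p)=360\ \ (p\geq7),\\
\mu(6,3)=168,\qquad \mu(12,2)=360.
\end{gather*}

In Section \ref{sec:groups} we show that smoothness restricts the pointwise stabilizers of lines, and that this restriction characterizes the groups $\Aut(\cX)$ (Theorem \ref{thm:groups}).

Section \ref{sec:large} deals with curves whose group is large (Theorem \ref{thm:large}). When the group fixes a point and a line through it, its Sylow $p$-subgroup is normal, and the fixed points of this subgroup lead to an equation for the curve. Otherwise we use the classification of the finite subgroups of $\PGL(2,K)$ and $\PGL(3,K)$. As a consequence, a non-Hermitian curve of degree $d\geq5$ has at most $(d-1)^3(d-2)$ automorphisms, and we find the curves attaining this bound (Corollary \ref{cor:second}).

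Section \ref{sec:max} contains the examples that complete the computation of $M(d,p)$, and Section \ref{sec:rem} adds some details on the families that arise.

\section{Background and preliminary results}

From now on, $K$ has characteristic $p>0$, and $q$ stands for a power of $p$. The curve $\cX$ is smooth of degree $d\geq4$ and genus $g=(d-1)(d-2)/2$. Its automorphisms are linear \cite[Theorem 11.29]{hkt}. Its equation is $F(x,y,z)=0$, and
\[
f(x,y)=F(x,y,1)=f_d+f_{d-1}+\dots+f_0,
\]
with $f_i$ homogeneous of degree $i$. Two consequences of smoothness will be used often.
\begin{enumerate}
\item[(S1)] One of $x^d,x^{d-1}y,x^{d-1}z$ occurs in $F$, and likewise for the other two variables.
\item[(S2)] No multiple factor of $f_d$ divides $f_{d-1}$.
\end{enumerate}

A \emph{perspectivity} is a projectivity fixing all points of a line, its \emph{axis}, and all lines through a point, its \emph{center}. It is an \emph{elation} if the center is on the axis, and a \emph{homology} otherwise. For $G\leq\PGL(3,K)$, we let $G_{[\ell]}$ and $G_{[Q]}$ be the groups of perspectivities in $G$ with axis $\ell$ and with center $Q$, respectively. An orbit is \emph{long} if its length is the order of the group, and \emph{short} otherwise.

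A \emph{flag} is a pair $(Q,\ell)$ with $Q\in\ell$. Every finite $p$-subgroup $P$ of $\PGL(3,K)$ fixes a flag. If $Q=(0:1:0)$ and $\ell:z=0$, the elements of $P$ have the form
\begin{equation}\label{eq:unip}
[a,b,c]:(x,y)\longmapsto(x+a,\;y+bx+c).
\end{equation}
Here $P_{[Q]}$ is given by $a=0$, and $P_{[\ell]}$ by $b=0$. The commutator of $[a,b',c']$ and $[0,b,c]$ is $[0,0,\pm ab]$.

If $T$ is a group of $q$ maps $[0,0,c]$, its ring of invariants is $K[x,L(y)]$, where $L(y)=\prod_c(y-c)$ is additive and separable of degree $q$. If $(x,y)\mapsto(sx,ty)$ normalizes $T$, then $L(ty)=t^qL(y)$, and so $t^q=t$.

The \emph{Hermitian curve} $\cH_q$ is $x^{q+1}+y^{q+1}+z^{q+1}=0$. By Lang's theorem, a smooth curve of degree $q+1$ is projectively equivalent to $\cH_q$ if and only if $F$ lies in the ideal $(x^q,y^q,z^q)$. For $q\geq3$, the group $\Aut(\cH_q)=\PGU(3,q)$ has order $q^3(q^3+1)(q^2-1)$. It is transitive on the $q^3+1$ points of $\cH_q(\FF_{q^2})$, each of which is the center of a non-trivial elation in $\PSU(3,q)$. Every other point of $\cH_q$ has a stabilizer of order at most $q^2-q+1$; see \cite{st,gsx}.

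\begin{theorem}[{\cite[Theorem 11.60]{hkt}}]\label{thm:wiman}
A group of automorphisms of order prime to $p$ that fixes a point of a curve of genus $\bar g\geq1$ has order at most $4\bar g+2$.
\end{theorem}

\begin{theorem}[Dickson; see \cite{vm}]\label{thm:dickson}
A finite subgroup of $\PGL(2,K)$ with no fixed point on $\PP^1$ is conjugate to one of the following.
\begin{enumerate}
\item[\rm(D)] A dihedral group of order $2n$, with $n\geq2$ and $p\nmid n$. At most two points have a stabilizer of order greater than $2$.
\item[\rm(E)] $\Alt_4$ or $\Sym_4$ with $p\neq2$, or $\Alt_5$ with $p\neq2,5$. Point stabilizers have order at most $6$. If $p=3$, there are two short orbits, of lengths $4,6$ for $\Alt_4$ and $\Sym_4$, and $10,12$ for $\Alt_5$.
\item[\rm(L)] $\PSL(2,q)$ or $\PGL(2,q)$ with $q\geq4$. There are two short orbits, $\PP^1(\FF_q)$ and $\PP^1(\FF_{q^2})\setminus\PP^1(\FF_q)$.
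\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:gl2}
Let $H\leq\GL(2,K)$ be finite and irreducible, with no scalar other than $1$. Up to conjugacy, either $H$ is dihedral with cyclic subgroup $\langle\diag(s,s^{-1})\rangle\neq1$ of index $2$, or $p=2$ and $H=\SL(2,q)$ with $q\geq4$.
\end{corollary}

\begin{proof}
The group $H$ embeds in $\PGL(2,K)$. If $p$ is odd, every four-group in $\GL(2,K)$ contains $-1$, which rules out (E) and (L). If $p=2$, a group of type (L) is perfect, so it lies in $\SL(2,K)\cong\PGL(2,K)$. In case (D), a generator of the cyclic subgroup is inverted by an element interchanging its eigenlines.
\end{proof}

We may identify $(x:y:z)$ with the binary form $yU^2+xUV+zV^2$. This gives an action of $\PGL(2,K)$ on $\PP^2$, which we call the \emph{quadratic action}. It fixes no point, and it preserves the locus of squares. This locus is a conic for odd $p$ and the line $x=0$ for $p=2$.

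An irreducible finite subgroup of $\PGL(3,K)$ can be conjugated into some $\PSL(3,q)$. The results of Mitchell \cite{mitchell} and Hartley \cite{hartley} therefore give the next theorem; see also \cite[Section 2.2]{bks} and \cite[Lemma 2.3.7]{huggins}.

\begin{theorem}\label{thm:mh}
A finite subgroup of $\PGL(3,K)$ that preserves no point, line or triangle is conjugate to one of the following:
\begin{enumerate}
\item[\rm(a)] $\PSL(3,q)$, $\PGL(3,q)$, $\PSU(3,q)$ or $\PGU(3,q)$, with $q\geq3$;
\item[\rm(b)] $\PSL(2,q)$ or $\PGL(2,q)$ in the quadratic action, with $q\geq5$ odd;
\item[\rm(c)] $\Alt_5$ with $p\neq2$, or $\PSL(2,7)$ with $p\neq7$;
\item[\rm(d)] a Hessian group of order $36$, $72$ or $216$, with $p\neq3$;
\item[\rm(e)] $\Alt_6$ with $p\neq3$, or, for $p=5$, a group containing $\Alt_6$ that has order $720$ or is $\Alt_7$. For $p=5$, these three groups lie in $\PSU(3,5)$.
\end{enumerate}
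\end{theorem}

The groups in (d) and (e) have elements of order $4$. They also contain a subgroup $E_9$ of order $9$, generated by two matrices whose commutator is a scalar of order $3$. Hence every curve that they preserve has degree divisible by $3$.

For $p\geq7$, the preimage of $\Alt_6$ in $\SL(3,K)$ is perfect of order prime to $p$, so its invariants have the same Hilbert series as over $\mathbb C$. Thus $\Alt_6$ preserves no curve of degree less than $6$ and exactly one sextic, the \emph{Wiman sextic}.

\section{On the groups acting on smooth plane curves}\label{sec:groups}

The goal of this section is the following characterization.

\begin{theorem}\label{thm:groups}
For a finite subgroup $G$ of $\PGL(3,K)$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $G=\Aut(\cX)$ for a smooth plane curve $\cX$ of degree at least $4$.
\item[\rm(ii)] $G$ preserves a smooth plane curve of degree at least $4$.
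\item[\rm(iii)] For each line $\ell$, either the non-trivial elements of $G_{[\ell]}$ have a common center, or $p=2$ and $G_{[\ell]}$ is a four-group whose three involutions have distinct centers.
\end{enumerate}
\end{theorem}

A four-group as in (iii) will be called \emph{exceptional}.

\subsection{Perspectivities}

\begin{lemma}\label{lem:center}
Let $G\leq\Aut(\cX)$. Then $|G_{[Q]}|$ divides $d$ if $Q\notin\cX$, and $d-1$ if $Q\in\cX$.
\end{lemma}

\begin{proof}
The projection of $\cX$ from $Q$ factors through $\cX/G_{[Q]}$.
\end{proof}

\begin{lemma}\label{lem:axis}
Every $G\leq\Aut(\cX)$ satisfies condition {\rm(iii)} of Theorem \ref{thm:groups}. If $G$ preserves $\ell$ and $G_{[\ell]}$ is exceptional, then $|G|\leq24$.
\end{lemma}

\begin{proof}
Take $\ell:z=0$, so that $G_{[\ell]}$ consists of maps $v\mapsto\lambda v+w$ of $K^2$. Let $T\subset K^2$ be its group of translations. If $T=0$, then $G_{[\ell]}$ is cyclic and we are done. So let $T\neq0$. The polynomial $f$ is $T$-invariant, whence $\partial_wf_d=0$ for all $w\in T$. Thus $f_d$ is a power of a linear form times a $p$-th power, and it has a multiple factor. If $G_{[\ell]}$ contained a non-trivial homology, placing its center at the origin would give $f_{d-1}=0$, against (S2). Hence $G_{[\ell]}=T$.

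Suppose that there are two centers. We may assume $(1,0),(0,1)\in T$. Then $f_d=h^p$ for some form $h$, and $p\mid d$. Consider the terms of degree $d-2$ in $f(v+w)=f(v)$. For odd $p$ they give $\partial_wf_{d-1}=0$ for all $w\in T$. Euler's formula then yields $f_{d-1}=0$, against (S2). Therefore $p=2$, and we get $\partial_wf_{d-1}=(\partial_wh)^2$. It follows that
\[
f_{d-1}=xh_x^2+yh_y^2,\qquad (a^2+a)h_x^2+(b^2+b)h_y^2=0\quad\text{for }(a,b)\in T.
\]
If $T\neq\FF_2^2$, then $h_x$ and $h_y$ are linearly dependent. In this case $h=k^2$ or $h=lk^2$ with $l$ linear, and $k$ is non-constant because $\deg h\geq2$. Then $k$ divides $h_x$, $h_y$ and $f_{d-1}$, again contradicting (S2). So $T=\FF_2^2$. If $G$ preserves $\ell$, taking linear parts embeds $G/T$ in $\GL(2,2)$.
\end{proof}

\begin{lemma}\label{lem:div}
Let $P$ be a $p$-subgroup of $\Aut(\cX)$ fixing the flag $(Q,\ell)$, with $P_{[\ell]}\leq P_{[Q]}$. Then $|P_{[\ell]}|$ divides the intersection number $I_R(\cX,\ell)$ for each $R\in\ell\setminus\{Q\}$, and $|P|$ divides $d-I_Q(\cX,\ell)$.

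In particular, if $p=2$, $d$ is even and $\cX$ has an automorphism of order $4$, then $4\mid d$.
\end{lemma}

\begin{proof}
Use the coordinates of \eqref{eq:unip}, and put $q=|P_{[\ell]}|$. From $f\in K[x,L(y)]$ we get $f_d\in K[x,y^q]$, which is the first claim. The second follows because $P/P_{[\ell]}$ acts freely on $\ell\setminus\{Q\}$.

For $p=2$, an element $[a,b,c]$ of order $4$ has $ab\neq0$ and square $[0,0,ab]$. So the group it generates satisfies the hypothesis. If $d$ is even, then $Q\notin\cX$ by Lemma \ref{lem:center}.
\end{proof}

\subsection{Curves with a prescribed group}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
By Lemma \ref{lem:axis}, it remains to show that (iii) implies (i). Let $\pi:\PP^2\to Y=\PP^2/G$ be the quotient map, and let $\tilde G$ be the preimage of $G$ in $\SL(3,K)$. Choose $d_0$ such that the $\tilde G$-invariant forms of degree $d_0$ embed $Y$. Let $\mathcal V$ be the space of invariant forms of degree $kd_0$, where $k\geq19$. It separates tangent vectors of $Y$, and any $20$ points of $Y$ impose independent conditions on it.

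For $R\in\PP^2$, let $c(R)$ be the codimension in $\mathcal V$ of the forms singular at $R$. We always have $c(R)\geq1$, and $c(R)=3$ if the stabilizer $G_R$ is trivial. All but finitely many of the remaining points lie on one of finitely many lines $\ell$ and have $G_R=G_{[\ell]}$.

We claim that $c(R)\geq2$ for general $R$ on such a line. Since $\widehat{\mathcal O}_{Y,\pi(R)}=\widehat{\mathcal O}_{\PP^2,R}^{\,G_R}$, it is enough to find a $G_{[\ell]}$-invariant rational function, regular at $R$, with non-zero differential at $R$. If there is a common center, take a general ratio of two linear forms vanishing at it. If $G_{[\ell]}$ is exceptional, it is the group of translations by $\FF_2^2$ in suitable coordinates. Take $(x^2+xz)/(y^2+yz)$, whose derivative with respect to $z$ at $(x:1:0)$ is $x^2+x$. This proves the claim. Counting dimensions, we see that a general $F\in\mathcal V$ defines a smooth curve.

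Now let $\sigma\in\GL(3,K)$ represent a projectivity outside $G$. For general vectors $v_1,\dots,v_{10}$, the points given by $v_i$ and $\sigma v_i$ have $20$ distinct images in $Y$. So the conditions $F(\sigma v_i)=F(v_i)$ are independent, and the forms with $F\circ\sigma=F$ have codimension at least $10$ in $\mathcal V$. As $\dim\GL(3,K)=9$, a general $F$ is fixed by no such $\sigma$. Each automorphism of the curve $F=0$ is represented by a matrix fixing $F$, so its automorphism group is $G$.
\end{proof}

\section{On curves with a large automorphism group}\label{sec:large}

\subsection{Classification}

Put $\theta=\min\{6d^2,\mu(d,p)\}$. We call $\Aut(\cX)$ \emph{small} if its order is at most $\theta$, and \emph{large} otherwise. The definition of $\mu$ gives the following inequalities, which we use freely:
\begin{itemize}
\item $\theta\geq63$ and $\theta\geq\nu(d)\geq(d-1)^2>d^2/2$;
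\item $\theta=6d^2$ if $p\nmid d$ or $d=d_p\geq8$, and $\theta\geq3d^2$ if $d=d_p$;
\item $\theta\geq3(d^2-3d+3)$ and $\theta\geq3d^2/2$, unless $p=3$ and $1<d_p<d$;
\item $\theta\geq2d^2/3$ in all cases.
\end{itemize}
We also set
\[
\Delta=x^2-4yz,\qquad W=y\prod_{a\in\FF_q}(a^2y+ax+z),\qquad h_i=x^{q^i+1}+y^{q^i+1}+z^{q^i+1}.
\]
For $p=2$, the expression $\Delta^{(q+1)/2}$ means $x^{q+1}$.

\begin{theorem}\label{thm:large}
Suppose that $G=\Aut(\cX)$ is large, as is the case if $|G|>6d^2$. Then, up to projective equivalence, one of the following holds. Here $L$ is a monic separable additive polynomial of degree $q$.
\begin{enumerate}
\item[\rm(i)] $d=q+1$, $\cX=\cH_q$ and $G=\PGU(3,q)$.
\item[\rm(ii)] $d=q+1$ and $\cX:L(y)=\varphi(x)$, with $\varphi$ monic of degree $q+1$. The group $G$ fixes the point at infinity, and $|G|\leq q^3(q-1)$.
\item[\rm(iii)] $d=q$ and $\cX:L(y)=x^{q-1}$. Moreover $|G|=q(q-1)(r-1)$, where $r\leq q$ is the order of the field $\{t\in K: L(ty)=tL(y)\}$.
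\item[\rm(iv)] $d=q+1$, $\cX:W=\lambda\Delta^{(q+1)/2}$ with $\lambda\neq0$, and $G=\PGL(2,q)$.
\item[\rm(v)] $d=q^3+1$ with $q\geq3$, $\cX:h_3=\lambda h_1^{q^2-q+1}$ with $\lambda\neq0$, and $G=\PGU(3,q)$.
\item[\rm(vi)] $p\neq3,7$, $\cX$ is the Klein quartic, and $G=\PSL(2,7)$.
\item[\rm(vii)] $p\geq7$, $\cX$ is the Wiman sextic, and $G=\Alt_6$.
\end{enumerate}
\end{theorem}

Several of these families have been studied before. Curves with separated variables as in (ii) and (iii) go back to \cite{st}. The pencil in (iv) appears in \cite{fuk} for $p=2$ and in \cite{bks} for odd $p$. The latter paper also shows that $q^3+1$ is the second smallest degree of an irreducible curve invariant under $\PGU(3,q)$.

Until the end of Subsection \ref{ss:irr}, we let $G=\Aut(\cX)$ and assume that $\cX$ is not Hermitian.

\subsection{Groups fixing a flag}

\begin{lemma}\label{lem:diag}
A group $D\leq G$ of diagonal projectivities has order at most $d^2$, and at most $(d-1)^2$ if $p\mid d$.
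\end{lemma}

\begin{proof}
Choose three monomials of $F$ as in (S1). Each element of $D$ multiplies them by a common factor. So $|D|$ divides the determinant of the differences of their exponent vectors in $x,y$. Up to permuting the variables, there are seven possibilities:
\[
\begin{array}{ll@{\qquad}ll}
x^d,\,y^d,\,z^d: & d^2; & x^{d-1}y,\,y^{d-1}x,\,z^d: & d(d-2);\\
x^{d-1}z,\,y^d,\,z^d: & d(d-1); & x^{d-1}y,\,y^{d-1}x,\,z^{d-1}x: & (d-1)(d-2);\\
x^{d-1}z,\,y^{d-1}z,\,z^d: & (d-1)^2; & x^{d-1}y,\,y^{d-1}z,\,z^{d-1}x: & d^2-3d+3;\\
x^{d-1}y,\,y^{d-1}z,\,z^d: & (d-1)^2. &&
\end{array}
\]
Since $p\nmid|D|$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:flag}
If $G$ is large and fixes a flag, then case {\rm(ii)} or {\rm(iii)} of Theorem \ref{thm:large} holds. If $q\geq4$ and $|G|=q^3(q-1)$ in case {\rm(ii)}, then $\cX$ is projectively equivalent to
\begin{equation}\label{eq:extremal}
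y^q+\lambda y=x^{q+1}+x^2,\qquad\lambda\neq0.
\end{equation}
\end{proposition}

\begin{proof}
Let $(Q,\ell)$ be the flag. Then $G=P\rtimes D$, where $P$ is the Sylow $p$-subgroup and $D$ is diagonalizable. By Lemma \ref{lem:diag}, $P\neq1$. By Lemma \ref{lem:axis}, no $G$-invariant line has an exceptional pointwise stabilizer.

We first adjust the flag. If $G_{[\ell]}$ is a non-trivial group of homologies, its center $O$ is fixed by $G$. We then replace $\ell$ by the line $OQ$, which $P$ fixes pointwise. If now $G_{[\ell]}\neq1$, it consists of elations with a common center, and we take this center as $Q$. Thus $T=G_{[\ell]}$ is a possibly trivial group of elations with center $Q$.

Choose coordinates in which $P$ consists of maps \eqref{eq:unip} and $D$ of maps $(x,y)\mapsto(sx,ty)$. Since $D$ acts faithfully on $\ell$, the character $t/s$ is injective on $D$. So $D$ is cyclic, say of order $m$. The coordinate $b$ identifies $P/T$ with an additive subgroup of $K$, on which $D$ acts through $t/s$. Hence
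\begin{equation}\label{eq:fpf}
m<|B|\quad\text{for every non-trivial $D$-invariant subgroup $B$ of $P/T$.}
\end{equation}

\smallskip
\emph{Case 1: $\cX$ meets $\ell\setminus\{Q\}$.} By Lemma \ref{lem:div}, $|P|\leq d$. If $P\neq T$, then $|G|<|P|^2$ by \eqref{eq:fpf}. This makes $G$ small, since either $|P|\leq d-1$ or $d=d_p$. So $P=T$. Let $q=|T|>1$. Then $f\in K[x,L(y)]$, and $t^{q-1}=1$ on $D$.

If $\cX$ meets $\ell$ at a point other than $Q$ and $(1:0:0)$, the $D$-orbit of that point has length $m$, and Lemma \ref{lem:div} gives $|G|=qm\leq d$. Therefore we may take $f_d=x^jy^{d-j}$, where $d-j$ is a positive multiple of $q$. By (S2), $x^{d-1}$ occurs in $f$.

Suppose that $j\geq1$, so that $Q\in\cX$ and $q\leq d-1$. If $y^{d-1}$ occurs in $f$, then $m\mid d-1$. If not, $1/y$ is a local parameter at $Q$, so $t$ is injective on $D$ and $m\leq q-1$. In both cases $|G|\leq(d-1)^2$, a contradiction.

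Hence $j=0$. Write $d=kq$. On $D$ we have $s^{d-1}=t^d=t^k$. By (S1), one of $x,y,1$ occurs in $f$. If $x$ does, then $s=t^k$ on $D$ and $|G|<q^2$, so $G$ is small. Therefore $y$ or $1$ occurs, and the order $e$ of the group $t(D)$ divides $k-1$ or $k$. Also $e\mid q-1$ and $|G|\leq qe(d-1)$.

Assume $k\geq2$. If $e<k$, then $|G|\leq(d-1)^2$. If $e=k$, then $k\mid q-1$, so $k=d'$, $q=d_p$ and $|G|\leq d(d-1)=\nu(d)$. Both are impossible, and thus $k=1$.

Now $f=L(y)-\psi(x)$ with $\deg\psi=q-1$, and $s$ is injective on $D$. If two monomials occur in $\psi$, then $m\leq q-1$ and $G$ is small. So we may take $\psi=x^{q-1}$. The group $D$ consists of the pairs $(s,t)$ with $t\in\FF_r^*$ and $s^{q-1}=t$. The roots of $L$ form an $\FF_r$-space, so $r\leq q$. This is case (iii).

\smallskip
\emph{Case 2: $\cX\cap\ell=\{Q\}$.} We may take $f_d=x^d$, and $y^{d-1}$ occurs in $f$ by (S2). For $[a,b,c]\in P$, the coefficient of $xy^{d-2}$ in the identity $f(x+a,y+bx+c)=f(x,y)$ gives $(d-1)b=0$. So $p\mid d-1$ if $P\neq T$. The same holds if $P=T$, by Lemma \ref{lem:center}. In particular $|G|>6d^2$.

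Put $n=d-1$ and $A=P_{[Q]}$. As in \cite{st}, we examine the genus $\bar g$ of $\cX/P$. For $1\neq\sigma=[a,b,c]\in P$, let $i(\sigma)$ be the number of fixed points of $\sigma$ on $\cX$, counted with multiplicity. At $Q$, the function $u=x/y$ is a local parameter, $w=1/y$ has valuation $d$, and
\[
\sigma(u)-u=\frac{aw-bu^2-cuw}{1+bu+cw}.
\]
If $\sigma\notin A$, then $ab\neq0$, the only fixed point is $Q$, and $i(\sigma)=2$. If $\sigma\in T$, the only fixed point is $Q$, and $i(\sigma)=n+2$. If $\sigma\in A\setminus T$, then $Q$ contributes $2$ and the zeros of $bx+c$ contribute $n$, so again $i(\sigma)=n+2$. The Riemann--Hurwitz formula reads
\[
2g-2=|P|(2\bar g-2)+2(|P|-1)+n(|A|-1).
\]
Since $2g=n(n-1)$, this becomes
\[
2\bar g\,|P|=n(n-|A|).
\]
If $\bar g\geq1$, Theorem \ref{thm:wiman} gives $m\leq6\bar g$, and so $|G|\leq3n^2$. Hence $\bar g=0$, and $n=|A|$ is a power $q$ of $p$.

Suppose that $A\neq T$. The commutators of an element of $A\setminus T$ with the elements of $P$ show that $|T|\geq|P/A|$. By \eqref{eq:fpf},
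\[
|G|=|A|\,|P/A|\,m<|A|\,|T|\,|A/T|=q^2,
\]
a contradiction. So $|T|=q$. As $f\in K[x,L(y)]$ and $f_d=x^{q+1}$, the curve is $L(y)=\varphi(x)$ with $\deg\varphi=q+1$. After rescaling $x$, the polynomial $\varphi$ is monic.

It remains to bound $|G|$. An element $[a,b,c]$ of $P$ satisfies
\begin{equation}\label{eq:cocycle}
\varphi(x+a)-\varphi(x)=L(bx)+L(c).
\end{equation}
The coefficients of $x^q$ and $x$ give $a=b^q$ and $\varphi'(b^q)-\varphi'(0)=L'(0)b$. The last equation has degree $q^2$ in $b$, so $|P|\leq q^3$. On $D$ we have $t=s^{q+1}$, so $s$ is injective and $m\leq q^2-1$.

Assume that some $x^i$ with $2\leq i\leq q-1$ occurs in $\varphi$. Then $m$ divides $q+1-i$, and $|G|\leq q^3(q-1)$. If equality holds and $q\geq4$, then $m=q-1$, which forces $\varphi=x^{q+1}+\gamma x^2$ with $\gamma\neq0$. Also $P\neq T$, so \eqref{eq:cocycle} gives $L=y^q+\lambda y$. Rescaling $x$ and $y$, we obtain \eqref{eq:extremal}.

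Assume finally that no such $x^i$ occurs. If $P\neq T$, then \eqref{eq:cocycle} again gives $L=y^q+\lambda y$. Then $F\in(x^q,y^q,z^q)$ and $\cX$ is Hermitian, which we have excluded. So $P=T$ and $|G|\leq q(q^2-1)<q^3(q-1)$.
\end{proof}

\subsection{Groups fixing a point or a line}

We shall need the inequality
\begin{equation}\label{eq:num}
2(q^3-q)\leq(q^2-q-1)^2\qquad(q\geq4).
\end{equation}

\begin{proposition}\label{prop:point}
If $G$ fixes a point but no flag, then $G$ is small.
\end{proposition}

\begin{proof}
Let $Q=(0:1:0)$ be the fixed point. It is not on $\cX$, since the tangent at $Q$ would be invariant. Represent the elements of $G$ by matrices fixing the vector $(0,1,0)$. These matrices fix $F$. Their action on $(x,z)$ defines $\rho:G\to\GL(2,K)$. The kernel $A$ of $\rho$ is the group of elations with center $Q$, and the preimage of the scalars is $N=G_{[Q]}$. By Lemma \ref{lem:center}, $|N|$ divides $d$. The group $\bar G=G/N$ acts on the pencil of lines through $Q$ and fixes none of them, so Theorem \ref{thm:dickson} applies to it.

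When $G$ preserves a line not through $Q$, we take this line to be $y=0$ and write
\begin{equation}\label{eq:split}
F=y^d+\sum_{e=1}^dF_e(x,z)\,y^{d-e}.
\end{equation}
Each $F_e$ is then $G$-invariant, and $|N|$ divides $e$ whenever $F_e\neq0$.

If $N\neq1$, we define a $\bar G$-invariant set $\Omega$ of at least three lines through $Q$.
\begin{itemize}
\item If $A=1$, then $N$ is a cyclic group of homologies and $|N|$ divides $d'$. The axis of $N$ is $G$-invariant, so \eqref{eq:split} applies. As $F_{d-1}=0$, the form $F_d$ is squarefree. Let $\Omega$ be its set of $d$ zeros.
\item If $A\neq1$, let $\Omega$ be the set of axes of the non-trivial elements of $A$. There are at least two, and the product of two elations with distinct axes has a third axis. Also $|\Omega|\leq(|A|-1)/(p-1)$.
\end{itemize}
Put $\omega=|N||\Omega|$. Then
\begin{equation}\label{eq:omega}
\omega\leq d^2,\qquad \omega\leq\frac{d^2}{p-1}\ \text{ if }p\mid d,\qquad \omega\leq\frac{d^2}{p}\ \text{ if }1<d_p<d.
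\end{equation}
If $\Omega$ contains a long orbit of $\bar G$, then $|G|\leq\omega$ and $G$ is small. So we may assume that $\Omega$ is a union of short orbits.

We need one more observation. Suppose that $A\neq1$ and that the Sylow $p$-subgroups of $\bar G$ have order $q\geq3$. Let $P$ be a Sylow $p$-subgroup of $G$, and let $\ell$ be the line through $Q$ that it fixes. Some non-trivial element of $A$ has an axis other than $\ell$. Its commutators with $P$ give $|A_{[\ell]}|\geq q$. Then $P_{[\ell]}\leq A$ by Lemma \ref{lem:axis}, and Lemma \ref{lem:div} applies. Thus
\begin{equation}\label{eq:sylow}
|A_{[\ell]}|\geq q\qquad\text{and}\qquad q|A|\ \text{ divides }\ d.
\end{equation}

\smallskip
\emph{Case 1: $N=1$.} Apply Corollary \ref{cor:gl2} to $\rho(G)\cong G$. If $G$ is dihedral, its cyclic subgroup is generated by $\diag(s,1,s^{-1})$ in suitable coordinates. By (S1), the order of $s$ divides $d$, $d-1$ or $d-2$, so $|G|\leq2d$.

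Otherwise $p=2$ and $G\cong\SL(2,q)$. As $|\SL(2,4)|=60$, we may assume $q\geq8$. The involutions of a Sylow $2$-subgroup $P$ are elations that fix $Q$ and whose centers differ from $Q$. So they all have as axis the line through $Q$ fixed by $P$, and by Lemma \ref{lem:axis} they have a common center. Two Sylow $2$-subgroups generate $G$. The line joining their centers is therefore $G$-invariant, and it misses $Q$. This situation is covered by Case 5.

\smallskip
\emph{Case 2: $N\neq1$ and $\bar G$ is of type {\rm(D)}.} Some element of $\Omega$ has a stabilizer of order at most $2$. So $|G|\leq2\omega$, and $G$ is small by \eqref{eq:omega}.

\smallskip
\emph{Case 3: $N\neq1$ and $\bar G$ is of type {\rm(E)}.} Here $p$ is odd and $|G|\leq6\omega$. By \eqref{eq:omega}, we may assume $p=3$ and $1<d_p<d$. If $A\neq1$, then \eqref{eq:sylow} gives $|A|\leq d/6$. Hence $|\Omega|\leq d/12$ and $|G|\leq d^2/2$.

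If $A=1$, then $d=|\Omega|$ is one of $4,6,10,12,22$, and it is divisible by $3$. For $d=6$ we get $|G|\leq48$. For $d=12$ we have $\bar G=\Alt_5$ and $|N|\in\{2,4\}$. If $|N|=4$, then $F=y^{12}+F_{12}$, because $\bar G$ has no orbit of length less than $10$. By Euler's formula, the two partial derivatives of $F_{12}$ have a common zero, so $\cX$ would be singular. Hence $|G|=120<(d-1)^2$.

\smallskip
\emph{Case 4: $A\neq1$ and $\bar G$ is of type {\rm(L)}.} The group $A$ contains $A_{[\ell]}$ and a conjugate of it with another axis. By \eqref{eq:sylow}, $|A|\geq q^2$ and $|\bar G|<q^3\leq d_p$. Thus $|G|<dd_p$, and $G$ is small.

\smallskip
\emph{Case 5: $\bar G$ is of type {\rm(L)} and \eqref{eq:split} holds.} The short orbits of $\bar G$ are the zeros of
\[
u=x^qz-xz^q\qquad\text{and}\qquad v=\frac{x^{q^2}z-xz^{q^2}}{u}=\sum_{i=0}^qx^{(q-1)i}z^{(q-1)(q-i)}.
\]
Long orbits have more than $q^2+1$ points. So, for $e\leq q^2+1$, the form $F_e$ is a scalar multiple of a monomial in $u$ and $v$.

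If $d<q^2-q$, then $F$ is a polynomial in $y$ and $u$. Being irreducible, it equals $y^{q+1}+cu$, and $\cX$ is Hermitian. Therefore $d\geq q^2-q$. If $|N|\leq2$, then $|G|\leq(d-1)^2$ by \eqref{eq:num}. So let $|N|\geq3$. Then $F_d=cv$ or $F_d=cuv$, with $c\neq0$.

Suppose that $F_d=cv$, so that $d=q^2-q$. Then $F(x,y,0)=y^d+cx^d$ is a $p$-th power. By (S2), $F$ has a term of degree one in $z$, and this forces $F_{q+1}\neq0$. Thus $|N|$ divides $\gcd(q+1,q^2-q)\leq2$, a contradiction.

Suppose that $F_d=cuv$, so that $d=q^2+1$. The curve $y^d+cuv=0$ is Hermitian, so $F_e\neq0$ for some $0<e<d$. Either $e=q^2-q$, or $e=i(q+1)$ with $i<q$. In both cases $|N|\leq\gcd(d,e)<2q$. Hence $|G|<2q^4<2d^2$, and $G$ is small because $p\nmid d$.
\end{proof}

\begin{proposition}\label{prop:line}
If $G$ is large and fixes a line but no point, then $p=2$ and $G$ is conjugate to $\PSL(2,q)$ in the quadratic action, with $q\geq4$.
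\end{proposition}

\begin{proof}
Let $\ell$ be the line. A common center of $G_{[\ell]}$ would be fixed by $G$, so $G_{[\ell]}=1$ by Lemma \ref{lem:axis}. View $G$ as a group of affine maps of $\PP^2\setminus\ell$. It is isomorphic to its group of linear parts, to which Corollary \ref{cor:gl2} applies. If $G$ were dihedral, it would fix the unique affine fixed point of its cyclic subgroup. So $p=2$, and the linear parts form $\SL(2,q)$ with $q\geq4$.

The subgroup $D$ with diagonal linear parts has a unique affine fixed point, which we take as the origin. Then the normalizer of $D$ acts linearly. Together with the involution $\sigma:v\mapsto\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)v+w$ of $G$, this normalizer generates $G$. From $\sigma^2=1$ we get $w=(w_1,0)$, and $w_1\neq0$ because $G$ fixes no point. After a homothety, $w_1=1$. So $G$ is determined up to conjugacy by $q$. The quadratic action of $\PSL(2,q)$ also fixes no point and is faithful on an invariant line, so it lies in the same conjugacy class.
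\end{proof}

\subsection{The remaining groups}\label{ss:irr}

\begin{proposition}\label{prop:triangle}
If $G$ permutes the vertices of a triangle transitively, then $G$ is small.
\end{proposition}

\begin{proof}
Take the coordinate triangle, and let $D$ be the diagonal subgroup of $G$. Then $|G|\leq6|D|\leq6d^2$, so we may assume $p\mid d$. If the vertices are not on $\cX$, then $|D|$ divides $d^2$, and $|G|\leq6d'^2\leq6d^2/p^2\leq\theta$.

Otherwise, we may assume that $x^{d-1}y$, $y^{d-1}z$ and $z^{d-1}x$ occur in $F$. If $G/D\cong\Sym_3$, the other three monomials of this shape occur as well, and $D=1$. If not, $|G|=3|D|$, where $|D|$ divides $d^2-3d+3$ and is prime to $p$. So $|G|\leq3(d^2-3d+3)$, and $|G|\leq d^2-3d+3$ when $p=3$.
\end{proof}

\begin{proposition}\label{prop:conic}
Let $G$ be $\PSL(2,q)$ or $\PGL(2,q)$ in the quadratic action, with $q\geq4$. If $G$ is large, then case {\rm(iv)} of Theorem \ref{thm:large} holds.
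\end{proposition}

\begin{proof}
Since $\SL(2,q)$ is perfect, it fixes $F$. Up to sign, $W$ is the resultant of $yU^2+xUV+zV^2$ and $U^qV-UV^q$. It follows that $\gamma\in\GL(2,q)$ multiplies both $W$ and $\Delta^{(q+1)/2}$ by $(\det\gamma)^2$. So $\PGL(2,q)$ preserves each curve of the pencil in (iv), and it is enough to show that $\cX$ is in this pencil. Let $\cC\cong\PP^1$ be the locus of squares, and let $\mathcal O$ be the sum of its $q+1$ points over $\FF_q$.

Let $p=2$. By \eqref{eq:num}, $d<q^2-q$. An invariant form of degree less than $q^2-q$ that is not divisible by $x$ cuts out a multiple of $\mathcal O$ on $\cC$, and $W$ cuts out $\mathcal O$. Subtracting a multiple of a power of $W$ and dividing by $x$, we see by induction that $F\in K[x,W]$. Since $F$ is irreducible, it lies in the pencil.

Let $p$ be odd. We claim that
\begin{equation}\label{eq:conic}
d<q(q-1)/2\qquad\text{and}\qquad d<(q+1)(q+3)/4.
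\end{equation}
For $q=5$, this holds because $d\geq10$ would give $\theta\geq150>|G|$. For $q\geq7$, the second inequality implies the first. If it failed, we would have $(d-1)^2\geq(q^2-1+4q)^2/16\geq q(q^2-1)\geq|G|$.

By \eqref{eq:conic}, $\cX$ cuts out $k\mathcal O$ on $\cC$, where $2d=k(q+1)$ and $k<(q+3)/2$. The point $Q=(0:1:0)$ is in $\mathcal O$. Its stabilizer preserves only one line, the tangent $z=0$ of $\cC$. So an invariant curve that is smooth at $Q$ is tangent to $\cC$ there. Hence $k\geq2$, and $y^{d-1}z$ occurs in $F$. Invariance under $\diag(1,\zeta^2,\zeta^{-2})$ for $\zeta\in\FF_q^*$ shows that $q-1$ divides $2d-4$, and thus divides $2k-4$. Therefore $k=2$ and $d=q+1$.

The form $W$ also cuts out $2\mathcal O$. So $F-cW=\Delta^iF'$ for some $c\neq0$, some $i\geq1$, and an invariant form $F'$ prime to $\Delta$. Now $F'$ cuts out $0$ or $\mathcal O$ on $\cC$. In the latter case the curve $F'=0$ would be smooth at $Q$ and transversal to $\cC$, which is impossible. So $F'$ is constant.
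\end{proof}

\begin{proposition}\label{prop:unitary}
Let $G$ be $\PSU(3,q)$ or $\PGU(3,q)$, with $q\geq3$. If $G$ is large, then case {\rm(v)} of Theorem \ref{thm:large} holds.
\end{proposition}

\begin{proof}
Put $\delta=q^2(q^2-q+1)$, and suppose first that $d\geq\delta$. Then $|G|\leq2d^2$, so $p\mid d$. By Lemma \ref{lem:center}, $\cX$ avoids $\cH_q(\FF_{q^2})$. The set $\cX\cap\cH_q$ therefore contains an orbit of length at least $|G|/(q^2-q+1)$. By B\'ezout's theorem, $|G|\leq d(q^3+1)\leq(d-1)^2$, a contradiction. Hence $d<\delta$.

The perfect group $\SU(3,q)$ fixes $F$. Decompose $F$ into eigenvectors of the cyclic group $\GU(3,q)/\SU(3,q)$, which is generated by any unitary reflection of order $q+1$. A component with non-trivial character vanishes on the axes of all these reflections. There are $\delta$ such axes, so that component is zero. Thus $\GU(3,q)$ fixes $F$, and $G=\PGU(3,q)$.

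Let $\Phi$ be a $\GU(3,q)$-invariant form of degree $e<\delta$ that is not divisible by $h_1$. The orbits on $\cH_q$ other than $\cH_q(\FF_{q^2})$ have at least $q^3(q^2-1)(q+1)>e(q+1)$ points. So $\Phi$ cuts out $k$ times the set $\cH_q(\FF_{q^2})$, where $e=k(q^2-q+1)$. The reflection $\diag(\xi,1,1)$ of order $q+1$ fixes a point $(0:y_0:1)$ of this set, at which $x/z$ is a local parameter. It also fixes $\Phi/z^e$. Hence $q+1$ divides $k$, and $e=j(q^3+1)$ with $j=k/(q+1)$.

The same applies to the invariant $h_3$, with $j=1$. So $\Phi-ch_3^j$ is divisible by $h_1$ for some $c$. By induction on the degree, $F\in K[h_1,h_3]$. As $F$ is irreducible and $\cX$ is not Hermitian, $\cX$ has the equation in (v).
\end{proof}

\begin{proposition}\label{prop:sporadic}
Let $G$ be as in {\rm(c)}, {\rm(d)} or {\rm(e)} of Theorem \ref{thm:mh}. If $G$ is large, then case {\rm(vi)} or {\rm(vii)} of Theorem \ref{thm:large} holds.
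\end{proposition}

\begin{proof}
The group $\Alt_5$ is small. The other groups have elements of order $4$, so $(d,p)\neq(6,2)$ by Lemma \ref{lem:div}. Recall that $\Alt_5$ and $\PSL(2,7)$ are perfect, with Schur multiplier of order $2$. So any copy of them in $G$ lifts to a subgroup of $\SL(3,K)$ fixing $F$.

Let $G=\PSL(2,7)$. The inequality $\theta<168$ leaves $d\in\{4,5\}$ and $(d,p)=(12,3)$. An element of order $7$ is conjugate to its square, so we may take it to be $\diag(\zeta,\zeta^2,\zeta^4)$. By (S1), $d\equiv0,4$ or $6\pmod7$. Thus $d=4$. The invariant monomials of degree $4$ are $x^3z$, $y^3x$ and $z^3y$, so $\cX$ is the Klein quartic. This curve is Hermitian for $p=3$, and we are in case (vi).

In cases (d) and (e) we have $p\neq3$ and $3\mid d$. Since $(d,p)\neq(6,2)$, it follows that $\theta\geq216$, and that $\theta\geq360$ if $p=2$. So $p\geq5$ and $G\geq\Alt_6\geq\Alt_5$. Diagonalizing a four-group in $\Alt_5$, we see that the three exponents of each monomial of $F$ have the same parity. As $xyz\nmid F$, the degree $d$ is even, and so $6\mid d$. It follows that $d=6$ if $|G|\leq720$, and that $d\leq30$ if $G=\Alt_7$. For $p\geq7$, this gives case (vii).

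Let $p=5$. Then $\cX$ cuts out a $G$-invariant divisor of degree $6d$ on $\cH_5$. The stabilizer of a point of $\cH_5$ has a normal Sylow $5$-subgroup with cyclic quotient. In $\Alt_7$, such a subgroup has order $20$ or at most $10$, so orbits have length $126$ or at least $252$. Since $6d\leq180$ and $6d\neq126$, this excludes $\Alt_7$.

Hence $d=6$. The stabilizers in $\Alt_6$ have order at most $10$, so $\cX$ and $\cH_5$ meet transversally in a single $\Alt_6$-orbit of $36$ points. An element of order $5$ fixes one of these points and both tangents there, so it is an elation. But $\Alt_6$ is generated by two subgroups of order $5$, and these are conjugate. So $\Alt_6$ would fix a common point of two axes, a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:large}]
We may assume that $\cX$ is not Hermitian. If $G$ fixes a point or a line, apply Propositions \ref{prop:flag}, \ref{prop:point}, \ref{prop:line} and \ref{prop:conic}. Otherwise $G$ preserves no triangle, by Proposition \ref{prop:triangle}, and Theorem \ref{thm:mh} applies. For $q\geq3$, the group $\PSL(3,q)$ contains a group of $q^2$ elations with a common axis and no common center, contrary to Lemma \ref{lem:axis}. The other groups are treated in Propositions \ref{prop:conic}, \ref{prop:unitary} and \ref{prop:sporadic}.
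\end{proof}

\begin{corollary}\label{cor:second}
If $d\geq5$ and $\cX$ is not Hermitian, then
\[
|\Aut(\cX)|\leq(d-1)^3(d-2).
\]
Equality holds if and only if $d=q+1$ and $\cX$ is projectively equivalent to $y^q+\lambda y=x^{q+1}+x^2$ for some $\lambda\neq0$.
\end{corollary}

\begin{proof}
For $d\geq5$, the number $(d-1)^3(d-2)$ exceeds $6d^2$ and the orders in cases (iii)--(v) and (vii) of Theorem \ref{thm:large}. So the bound and the necessity of the condition follow from Proposition \ref{prop:flag}.

Conversely, the curve \eqref{eq:extremal} is smooth, and it is not Hermitian because of the term $x^2z^{q-1}$. It is preserved by the $q^3$ maps $[a,b,c]$ with
\[
b^{q^2}+2b^q=\lambda b,\qquad a=b^q,\qquad c^q+\lambda c=a^{q+1}+a^2,
\]
and by the maps $(x,y)\mapsto(sx,s^2y)$ with $s\in\FF_q^*$.
\end{proof}

The $p$-group in this proof is of the kind studied by van der Geer and van der Vlugt \cite{vv}.

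\section{On the maximum order}\label{sec:max}

\begin{theorem}\label{thm:max}
For every $d\geq4$ and every prime $p$, we have $M(d,p)=\mu(d,p)$.
\end{theorem}

Three of the exceptional values of $\mu$ need a construction.

\begin{lemma}\label{lem:wiman}
For $p\geq7$, the Wiman sextic is smooth.
\end{lemma}

\begin{proof}
It is reduced, since its multiple components would form an invariant curve of degree at most $3$. So it has at most $15$ singular points, and a singular point would be fixed by a subgroup of $\Alt_6$ of order at least $24$. Such a subgroup contains $E_9$ or $\Alt_4$. The first fixes no point. The second has order prime to $p$ and no faithful representation of dimension $2$, so it fixes no point either.
\end{proof}

\begin{lemma}\label{lem:63}
For $p=3$, there is a smooth sextic invariant under $\PSL(2,7)$.
\end{lemma}

\begin{proof}
Over $\mathbb C$, the Hessian of the Klein quartic $x^3y+y^3z+z^3x$ is a multiple of
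\[
F=xy^5+yz^5+zx^5-5x^2y^2z^2.
\]
Klein's group is defined over $\mathbb Z[\zeta_7,1/7]$, and being simple it acts faithfully on the reduction of this curve modulo $3$. In characteristic $3$, write the four terms as $F=a+b+c+e$. At a singular point, the equations $xF_x=yF_y=0$ give $a=c+e$ and $b=c+2e$. Hence $0=F=e$ and $a=b=c$. As $abc=e^3$, all four terms vanish, and the point is a vertex of the coordinate triangle. But the curve is smooth at the vertices.
\end{proof}

\begin{lemma}\label{lem:122}
For $p=2$, there is a smooth curve of degree $12$ invariant under $\Alt_6$.
\end{lemma}

\begin{proof}
The hexacode is a three-dimensional subspace of $\FF_4^6$ of minimum weight $4$. Its group $\Gamma$ of monomial automorphisms is the perfect triple cover of $\Alt_6$, and $\Gamma$ permutes the coordinates as $\Alt_6$; see \cite{cs}. After extending scalars to $K$, the six coordinates become linear forms $l_1,\dots,l_6$ on $\PP^2$. Let $\Lambda=l_1\cdots l_6$, and let $E$ be the fourth elementary symmetric function of $l_1^3,\dots,l_6^3$. Both are $\Gamma$-invariant, and $\deg E=12$.

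The stabilizer of the line $l_1=0$ acts on it as $\PSL(2,4)$, with orbits of lengths $5$, $12$ and $60$. The orbit of length $5$ consists of the points $l_1=l_j=0$. These come from codewords of weight $4$, at which $E=1$. So $E=0$ meets the line transversally in the orbit of length $12$, and the same holds for the other five lines. In particular, the set $\Sigma$ of common zeros of the partial derivatives of $E$ contains no point with $E=\Lambda=0$.

If $\Sigma$ were infinite, its one-dimensional part would be an invariant curve of degree at most $11$ that does not contain the line $l_1=0$. It would meet this line only in the orbit of length $5$, so its degree would be $5$ or $10$. This is impossible, because the degree of an invariant curve is divisible by $3$. So $\Sigma$ is finite.

The singular points of the curve $E+\lambda\Lambda^2=0$ lie in $\Sigma$, and each point of $\Sigma$ lies on this curve for at most one $\lambda\in K$. Hence the curve is smooth for general $\lambda$.
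\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
A small group has order at most $\mu(d,p)$, and so does each group in Theorem \ref{thm:large}. Thus $M(d,p)\leq\mu(d,p)$.

The exceptional values of $\mu$ are attained by the Klein quartic and by the curves of Lemmas \ref{lem:wiman}, \ref{lem:63} and \ref{lem:122}. If $p\nmid d$, the Fermat curve has at least $6d^2$ automorphisms, and it is Hermitian when $d-1$ is a power of $p$. For $p\mid d$ we use the following curves, whose smoothness is immediate from the partial derivatives.
\begin{itemize}
\item For $d=q$, the curve $y^q-y=x^{q-1}$. It has the $d(d-1)^2$ automorphisms $(x,y)\mapsto(sx,ty+c)$ with $c\in\FF_q$ and $s^{q-1}=t\in\FF_q^*$.
\item For $p\neq3$, the curve $x^{d-1}y+y^{d-1}z+z^{d-1}x=0$. It has $d^2-3d+3$ diagonal automorphisms, and it is preserved by the cyclic permutations of the coordinates.
\item The curve $y^d+y=x^{d-1}$. It has $(d-1)^2$ diagonal automorphisms.
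\item For $d=kq$ with $k\mid q-1$, the curve $(y^q-y)^k+1=x^{d-1}$. It has the $d(d-1)$ automorphisms $(x,y)\mapsto(sx,ty+c)$ with $c\in\FF_q$ and $s^{d-1}=t^k=1$.
\end{itemize}
These cover the remaining values of $\mu$.
\end{proof}

\section{Some remarks on the families with a large group}\label{sec:rem}

We close by checking which members of the two pencils are smooth, and by commenting on case (ii) of Theorem \ref{thm:large}.

\begin{proposition}
Let $\lambda\neq0$. The curves in cases {\rm(iv)} and {\rm(v)} of Theorem \ref{thm:large} are smooth if and only if $\lambda\neq1$.
\end{proposition}

\begin{proof}
Consider (iv). The curve meets the locus of squares only in its points over $\FF_q$. At each of them $W$ vanishes to order one and $\Delta^{(q+1)/2}$ to higher order, so these points are smooth. Any other point can be moved by $\PGL(2,q)$ to a form $(U-\alpha V)(U-\beta V)$ with $\eta=\alpha-\beta\neq0$. In the \'etale coordinates $\alpha,\beta$, the equation is
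\[
(\alpha^q-\alpha)(\beta^q-\beta)=\lambda\eta^{q+1}.
\]
The partial derivatives vanish exactly when $\alpha^q-\alpha=\lambda\eta^q=\beta-\beta^q$. On the curve, this gives $\lambda\eta^{q-1}=-1$ and $\eta^q-\eta=-2\eta$, whence $\lambda=1$. For $\lambda=1$, the points with $\beta=\alpha^q$ and $\alpha\in\FF_{q^2}\setminus\FF_q$ are singular.

Consider (v). The singular points are given by $w^{q^3}=\lambda h_1^{q^2-q}w^q$ for $w=x,y,z$. Such a point is defined over $\FF_{q^2}$ and lies off $\cH_q$. For coordinates in $\FF_{q^2}$ we have $h_1\in\FF_q^*$, and the conditions reduce to $\lambda=1$.
\end{proof}

Thus both pencils contain infinitely many smooth curves with more than $6d^2$ automorphisms, for $q\geq8$ in case (iv) and for $q\geq3$ in case (v).

\begin{rem}
In case (ii), the group $G$ consists of the maps $(x,y)\mapsto(sx+a,\,ty+bx+c)$ with $st\neq0$ such that
\[
L(ty)=tL(y)\qquad\text{and}\qquad\varphi(sx+a)=t\varphi(x)+L(bx+c).
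\]
Not every pair $(L,\varphi)$ gives a large group, and these identities decide whether a given non-Hermitian curve of this shape does. For $p\geq11$, every $L$ occurs. Indeed, the curve $L(x^2-y)=(x^q-x)^2$ has the shape in (ii) after rescaling $x$. It has at least $q^2(p-1)>6d^2$ automorphisms, obtained by translating $x$ by $\FF_q$, translating $x^2-y$ by the roots of $L$, and applying $(x,y)\mapsto(sx,s^2y)$ with $s\in\FF_p^*$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bb} E. Badr, F. Bars, On the locus of smooth plane curves with a fixed automorphism group, arXiv:1510.06186.

\bibitem{bks} H. Borges, G. Korchm\'aros, P. Speziali, Plane curves with a large linear automorphism group in characteristic $p$, arXiv:2202.05765.

\bibitem{cs} J. H. Conway, N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, New York, 1999.

\bibitem{dm} I. Dolgachev, G. Martin, Automorphisms of del Pezzo surfaces in odd characteristic, arXiv:2303.16170.

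\bibitem{fuk} S. Fukasawa, Automorphism groups of smooth plane curves with many Galois points, arXiv:1401.6712.

\bibitem{gsx} A. Garcia, H. Stichtenoth, C.-P. Xing, On subfields of the Hermitian function field, \emph{Compositio Math.} {\bf 120} (2000), 137--170.

\bibitem{vv} G. van der Geer, M. van der Vlugt, Reed--Muller codes and supersingular curves. I, \emph{Compositio Math.} {\bf 84} (1992), 333--367.

\bibitem{hartley} R. W. Hartley, Determination of the ternary collineation groups whose coefficients lie in the $GF(2^n)$, \emph{Ann. of Math.} {\bf 27} (1925), 140--158.

\bibitem{harui} T. Harui, Automorphism groups of smooth plane curves, arXiv:1306.5842.

\bibitem{henn} H.-W. Henn, Funktionenk\"orper mit gro\ss er Automorphismengruppe, \emph{J. Reine Angew. Math.} {\bf 302} (1978), 96--115.

\bibitem{hkt} J. W. P. Hirschfeld, G. Korchm\'aros, F. Torres, \emph{Algebraic Curves over a Finite Field}, Princeton Univ. Press, Princeton, 2008.

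\bibitem{huggins} B. Huggins, Fields of moduli and fields of definition of curves, arXiv:math/0610247.

\bibitem{mitchell} H. H. Mitchell, Determination of the ordinary and modular ternary linear groups, \emph{Trans. Amer. Math. Soc.} {\bf 12} (1911), 207--242.

\bibitem{pambianco} F. Pambianco, The Fermat curve $x^n+y^n+z^n$: the most symmetric non-singular algebraic plane curve, arXiv:1004.2603.

\bibitem{st} H. Stichtenoth, \"Uber die Automorphismengruppe eines algebraischen Funktionenk\"orpers von Primzahlcharakteristik. I, II, \emph{Arch. Math.} {\bf 24} (1973), 527--544 and 615--631.

\bibitem{taf} S. Tafazolian, A quadratic bound for automorphism groups of curves of positive $p$-rank in odd characteristic, arXiv:2610.05562.

\bibitem{vm} R. C. Valentini, M. L. Madan, A Hauptsatz of L. E. Dickson and Artin--Schreier extensions, \emph{J. Reine Angew. Math.} {\bf 318} (1980), 156--177.

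\end{thebibliography}

\end{document}
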